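\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rk}{rank}

\def\bbC{\mathbb C}
\def\bbF{\mathbb F}
\def\bbQ{\mathbb Q}
\def\bbZ{\mathbb Z}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cS{\mathcal S}

\begin{document}
\baselineskip 18pt

\title[Products of Matrices without Stable Factors]
{Products of Matrices without Stable Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Matrix semigroup, pseudo-regular matrix, Jacob's theorem, factorization tree, partial isometry}
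\subjclass[2020]{20M20, 15A03, 05D10, 68Q45, 47D03}

\begin{abstract}
By a theorem of Jacob, every sufficiently long product of $n\times n$ matrices has a factor $M$ with $\rk M^2=\rk M$. The length known to suffice has been $2^{O(n^2)}$ since 1980. We show that it cannot be reduced to a simply exponential or even a factorial function of~$n$: over every field, there are words of length $2^{cn^{4/3}}$ in two matrices with no such factor. Consequently, factorization trees for matrix semigroups may need height $cn^{4/3}$. We also lower the classical upper bound from $e^{n^2/2+o(n^2)}$ to $2^{(n-1)(n+2)/2}$. For self-adjoint semigroups of partial isometries, the optimal length is exactly~$n!$.
\end{abstract}

\maketitle

\section{Introduction}

Jacob proved in~\cite{Jacob} (see also \cite[Chapter~3]{BR}) that every long enough product of $n\times n$ matrices has a factor which lies in a multiplicative group of matrices, and that the required length depends only on~$n$. Our aim is to find out how fast this length must grow.

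A square matrix $M$ is called \emph{stable}, or \emph{pseudo-regular}, if $\rk M^2=\rk M$. This means that $M$ is similar to the direct sum of an invertible matrix and a zero matrix, either of which may be absent. Equivalently, $M$ belongs to a subgroup of the semigroup of all matrices. A \emph{factor} of a sequence $A_1,\dots,A_L$ is a product of one or more consecutive terms. We call the sequence \emph{unstable} if none of its factors is stable. For a field~$\bbF$, let $N_\bbF(n)$ be the least $N$ such that every sequence of $N$ matrices in $M_n(\bbF)$ has a stable factor. For example, $n-1$ copies of the nilpotent Jordan block of size $n$ form an unstable sequence, so $N_\bbF(n)\ge n$.

The best upper bounds that we know of are due to Reutenauer~\cite{Reu} and Okni\'nski~\cite{Okn}. They treat one rank at a time, by means of exterior powers, and are of size
$$
2^{O(n)}\prod_{j=1}^{n}\binom nj=e^{n^2/2+o(n^2)}.
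$$
The same quadratic exponent appears in the factorization theorem of Ait El Manssour, Naraghi, Shirmohammadi and Worrell~\cite{ANSW}, whose trees have height at most $n(n+3)$. That theorem underlies recent work on finiteness and Burnside problems for matrix semigroups~\cite{AGLSW,GLSW}. The analogous function for idempotent factors in finite monoids was studied by Jecker~\cite{Jecker}.

Since a matrix has only $n+1$ possible ranks, the natural question is whether these bounds can be brought down to $2^{O(n)}$, or at least to $n^{O(n)}$, with trees of nearly linear height. We answer this question in the negative. Theorems~\ref{upper} and~\ref{lower} show that, for every field,
$$
\bigl\lfloor (n/6)^{1/3}\bigr\rfloor^{4}\ \le\ \log_2N_\bbF(n)\ \le\ \frac{(n-1)(n+2)}2 .
$$
By Theorem~\ref{two-letters}, a lower bound of the same order holds for words in just two matrices with entries $0$ and~$\pm1$. We are not aware of an earlier lower bound beyond $n^{O(n)}$. The situation is different for self-adjoint semigroups of partial isometries, where the exact answer is $n!$ (Theorem~\ref{factorial}). We do not determine the order of $\log N_\bbF(n)$: the gap between the exponents $4/3$ and $2$ remains.

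In what follows, matrices act on row vectors, and $E_{pq}$ denotes a matrix unit. The \emph{positions} of a sequence $A_1,\dots,A_L$ are the integers $0,\dots,L$. For positions $s<t$ we write $A_{s,t}=A_{s+1}\cdots A_t$, and we put $A_{t,t}=I$. Thus $N_\bbF(n)$ is the largest number of positions of an unstable sequence in $M_n(\bbF)$. We will often use two obvious facts: a non-zero nilpotent matrix is not stable, and a direct sum is stable only if all of its summands are. In particular, $N_\bbF$ is non-decreasing.

Background on linear semigroups and rational series can be found in \cite{Okn} and~\cite{BR}.

\section{Products of partial isometries}\label{section-2}

We begin with a class of semigroups for which the problem has an exact solution. The extremal sequence is a lexicographic counter, and so are the much longer sequences of Section~\ref{section-4}.

A semigroup in $M_n(\bbC)$ is \emph{self-adjoint} if it is closed under taking adjoints, and \emph{irreducible} if it has no non-trivial invariant subspace. We need the finite-dimensional case of two results of Popov and Radjavi.

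\begin{theorem}\label{PR}\cite[Theorem~2.5 and Corollary~3.13]{PR}
Let $\cS\subseteq M_n(\bbC)$ be a semigroup of partial isometries which is self-adjoint or irreducible. Then $\cS$ is contained in a self-adjoint semigroup of partial isometries whose projections commute and form a Boolean algebra with unit~$I$.
\end{theorem}

This will reduce the problem to the following statement about partial injections.

\begin{lemma}\label{injections}
Let $a_1,\dots,a_L$ be partial injections of a set $\Omega$ with $k$ elements. If no factor of this sequence has its range equal to its domain, then $L+1\le k!$.
\end{lemma}
\begin{proof}
In the set $\{0,\dots,L\}\times\Omega$, join $(t-1,p)$ to $(t,q)$ whenever $a_t$ maps $p$ to~$q$. The components of this graph are paths, which we call strands. A strand is defined on an interval of positions and occupies one point of $\Omega$ at each of them. The domain and the range of $a_{s,t}$ consist of the points occupied at $s$ and at~$t$, respectively, by the strands defined on all of $[s,t]$.

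Say that a strand is constant on a set $T$ of positions if it is defined on $T$ and occupies the same point at all positions in~$T$. We show by downward induction on $j$ that if $j$ distinct strands are constant on~$T$, then $\abs T\le(k-j)!$. The case $j=0$ is the lemma.

We may assume that $s=\min T$ and $t=\max T$ are different. The range of $a_{s,t}$ differs from its domain, so some strand other than the given ones is defined on $[s,t]$. In particular, $j<k$. Split $T$ into at most $k-j$ parts according to the point occupied by this new strand. On each part, $j+1$ strands are constant. Hence $\abs T\le(k-j)\cdot(k-j-1)!$.
\end{proof}

\begin{theorem}\label{factorial}
Let $\cS\subseteq M_n(\bbC)$ be a semigroup of partial isometries which is self-adjoint or irreducible. Then every sequence of $n!$ members of $\cS$ has a stable factor. The number $n!$ cannot be decreased.
\end{theorem}
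\begin{proof}
Enlarge $\cS$ as in Theorem~\ref{PR}, and let $\Omega$ be the set of atoms of its Boolean algebra of projections. Then $\abs\Omega\le n$.

For $M\in\cS$, the map $Q\mapsto M^*QM$ is an order isomorphism from the projections of $\cS$ below $MM^*$ onto those below $M^*M$. Its inverse is $Q\mapsto MQM^*$. An atom $P$ which is not below $MM^*$ is orthogonal to it, and then $M^*PM=0$. Therefore $P\mapsto M^*PM$ defines a partial injection of~$\Omega$, and products in $\cS$ correspond to compositions. If the range of this partial injection equals its domain, then $M^*M=MM^*$, so $M$ is normal and hence stable. The first assertion now follows from Lemma~\ref{injections}. The second follows from the next example.
\end{proof}

\begin{example}\label{counter}
List the $n!$ permutations $(\pi_1,\dots,\pi_n)$ of $\{1,\dots,n\}$ in lexicographic order. If $\pi<\sigma$ first differ in place~$j$, put
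$$
M(\pi,\sigma)=\sum_{i\le j}E_{\pi_i\sigma_i}.
$$
Then $M(\pi,\sigma)M(\sigma,\tau)=M(\pi,\tau)$ for $\pi<\sigma<\tau$. The matrix $M(\pi,\sigma)$ has rank~$j$, and its square has rank $j-1$. So the $n!-1$ matrices corresponding to consecutive permutations form an unstable sequence. They lie in the semigroup of partial permutation matrices, which is both self-adjoint and irreducible.
\end{example}

\section{Attaching flags to a sequence}\label{section-3}

This section gives the upper bound for arbitrary matrices. The classical proofs are close to the exterior algebra method of Lov\'asz~\cite{Lov} and Frankl~\cite{Frankl} for pairs of sets or subspaces. We use the same method, but we arrange for the subspaces belonging to different ranks to be nested, so that all ranks can be counted together.

\begin{notation}
Let $F$ be an $(n-1)\times n$ matrix and $K$ an $n\times(n-1)$ matrix. We write $F^{(j)}$ for the first $j$ rows of $F$, and $K^{(j)}$ for the first $j$ columns of~$K$.
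\end{notation}

The next statement is the standard basis theorem for products of minors (see \cite[\S8.1]{Fulton}), applied to the shape $\lambda=(n-1,\dots,1,0)$. The basis is indexed by the semistandard tableaux of this shape with entries at most~$n$, and their number is $\prod_{i<k}(\lambda_i-\lambda_k+k-i)/(k-i)=2^{n(n-1)/2}$.

\begin{proposition}\label{standard}
Let $F$ be an $(n-1)\times n$ matrix of indeterminates. Over any field, the products $p_1p_2\cdots p_{n-1}$, where $p_j$ is a $j\times j$ minor of $F^{(j)}$, span a space of dimension $2^{n(n-1)/2}$.
\end{proposition}

\begin{theorem}\label{upper}
For every field $\bbF$ and every~$n$, we have $N_\bbF(n)\le2^{(n-1)(n+2)/2}$.
\end{theorem}
\begin{proof}
All $1\times1$ matrices are stable, so assume $n\ge2$. Let $A_1,\dots,A_L$ be an unstable sequence in $M_n(\bbF)$. By the rank of an interval $[a,b]$ of positions we mean the rank of $A_{a,b}$. Enlarging an interval cannot increase its rank. Since zero matrices and invertible matrices are stable, every interval has rank at least~$1$, and the intervals of rank $n$ are exactly the singletons.

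We define families $\cI_1,\dots,\cI_n$ of disjoint intervals, the members of $\cI_j$ having rank at least~$j$. Let $\cI_1=\{[0,L]\}$. Given $\Delta\in\cI_j$ with $j<n$, cut $\Delta$ from left to right into pieces, making each piece as long as possible subject to having rank at least $j+1$. Keep either the odd-numbered or the even-numbered pieces, whichever cover more positions. Let $\cI_{j+1}$ consist of all the pieces kept. The members of $\cI_n$ are singletons, and their union $T$ satisfies
\begin{equation}\label{size}
L+1\le2^{n-1}\abs T.
\end{equation}

{\it Claim 1}. Let $s<t$ be in $T$, and let $j$ be the largest index such that $s$ and $t$ lie in one member $\Delta$ of~$\cI_j$. Then $\rk A_{s,t}=j$.

Indeed, $[s,t]\subseteq\Delta$, so the rank is at least~$j$. On the other hand, $[s,t]$ contains a discarded piece of $\Delta$ together with the position following it. By the maximality of that piece, the rank is at most~$j$.

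{\it Claim 2}. To each $\Delta=[a,b]\in\cI_j$ with $j\le n-1$ one can attach a $j\times n$ matrix $U_\Delta$ and an $n\times j$ matrix $V_\Delta$ such that
\begin{enumerate}
\item[(i)] $U_\Delta A_{a,b}V_\Delta$ is invertible;
\item[(ii)] if $j\le n-2$ and $\Delta'=[a',b']\in\cI_{j+1}$ is contained in~$\Delta$, then the first $j$ rows of $U_{\Delta'}$ form $U_\Delta A_{a,a'}$, and the first $j$ columns of $V_{\Delta'}$ form $A_{b',b}V_\Delta$.
\end{enumerate}

For $j=1$, this is possible because $A_{0,L}\ne0$. To pass from $\Delta$ to~$\Delta'$, put $U=U_\Delta A_{a,a'}$, $V=A_{b',b}V_\Delta$ and $M=A_{a',b'}$. Then $UMV$ is invertible. Since $\rk M>j$, there are a row $u$ and a column $v$ with
$$
u\bigl(M-MV(UMV)^{-1}UM\bigr)v\ne0.
$$
Append $u$ to $U$ and $v$ to~$V$. The displayed number is the Schur complement of $UMV$ in the enlarged product, which is therefore invertible. This proves {\it Claim~2}.

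For $t\in T$, take the interval $\Delta=[a,b]\in\cI_{n-1}$ containing~$t$, and put $F_t=U_\Delta A_{a,t}$ and $K_t=A_{t,b}V_\Delta$. By~(ii), whenever $j\le n-1$ and $t\in\Delta=[a,b]\in\cI_j$, we have
$$
F_t^{(j)}=U_\Delta A_{a,t}\quad\mbox{and}\quad K_t^{(j)}=A_{t,b}V_\Delta .
$$
By~(i), each $F_t^{(j)}K_t^{(j)}$ is invertible. If $s$, $t$, $j$ and $\Delta=[a,b]$ are as in {\it Claim~1}, then
$$
F_t^{(j)}K_s^{(j)}=U_\Delta A_{a,s}\,A_{s,t}^2\,A_{t,b}V_\Delta .
$$
This $j\times j$ matrix is singular, because $\rk A_{s,t}^2<\rk A_{s,t}=j$.

Now consider the polynomials
$$
\Phi_s(F)=\prod_{j=1}^{n-1}\det\bigl(F^{(j)}K_s^{(j)}\bigr),\qquad s\in T.
$$
We have shown that $\Phi_s(F_s)\ne0$, and that $\Phi_s(F_t)=0$ for $t>s$. Hence they are linearly independent. By the Cauchy--Binet formula, they lie in the space described in Proposition~\ref{standard}. Thus $\abs T\le2^{n(n-1)/2}$, and the theorem follows from~\eqref{size}.
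\end{proof}

\section{The construction}\label{section-4}

We now build long unstable sequences. In Example~\ref{counter}, each digit of the counter uses one unit of rank and takes at most $n$ values. We will use about $n^{1/3}$ digits, each using about $n^{2/3}$ units of rank and taking exponentially many values. The number of distinct matrices is unrestricted at first, and is reduced to two in Theorem~\ref{two-letters}.

The first lemma turns the problem into one about minors. The upper left $r\times r$ corner of a matrix $Y$ will be denoted by $Y[r]$.

\begin{lemma}\label{minors}
Let $T=T_1\times\dots\times T_D$ be a product of finite linearly ordered sets, with the lexicographic order. For $s<t$ in $T$, let $j(s,t)$ be the first place in which $s$ and $t$ differ. Suppose that integers $1\le r_1\le\dots\le r_D\le m$ and matrices $C$ and $X_t$ $(t\in T)$ in $M_m(\bbF)$ satisfy the following conditions:
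\begin{enumerate}
\item[(i)] $C[r_j]$ is invertible for every $j$;
\item[(ii)] $(C+X_s-X_t)[r_{j(s,t)}]$ is singular whenever $s<t$.
\end{enumerate}
Then there is an unstable sequence of length $\abs T-1$ in $M_{2m}(\bbF)$.
\end{lemma}
\begin{proof}
Let $R_j=C[r_j]^{-1}\oplus0$ and $P_j=I_{r_j}\oplus0$, both of size~$m$. For $i\le j$, we have
$$
R_iCR_j=R_i(P_jCP_j)R_j=R_iP_j=R_i,
$$
and in the same way $R_jCR_i=R_i$. Define
$$
F_t=\begin{bmatrix}I&-X_t\end{bmatrix}
\quad\mbox{and}\quad
K_t=\begin{bmatrix}C+X_t\\ I\end{bmatrix},
$$
so that $F_tK_s=C+X_s-X_t$ for all $s$ and~$t$. For $s<t$, put
\begin{equation}\label{terms}
M(s,t)=K_sR_{j(s,t)}F_t .
\end{equation}
If $s<t<u$, then $j(s,u)=\min\{j(s,t),j(t,u)\}$. Since $F_tK_t=C$, it follows that $M(s,t)M(t,u)=M(s,u)$. Consequently, the matrices~\eqref{terms} for consecutive $s$ and $t$ form a sequence all of whose factors have the form~\eqref{terms}.

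Let $s<t$ and $j=j(s,t)$. The matrix $K_s$ is left invertible and $F_t$ is right invertible, so $M(s,t)$ has rank~$r_j$. However,
$$
M(s,t)^2=K_sR_j(C+X_s-X_t)R_jF_t
$$
has rank less than~$r_j$, by~(ii).
\end{proof}

To apply the lemma, we need a matrix with many variable entries, such that each of the chosen minors is a product of its own set of variables. We obtain it by translating a rectangle along a parabola. The use of lattice points in convex position to force uniqueness is a familiar device, going back to Behrend~\cite{Behrend}. See \cite{RS} and~\cite{CE} for its use with matchings and paths.

\begin{theorem}\label{lower}
For every field $\bbF$ and every positive integer~$D$, we have $N_\bbF(6D^3)\ge2^{D^4}$.
\end{theorem}
\begin{proof}
Let $B=\{1,\dots,D\}\times\{1,\dots,D^2\}\subseteq\bbZ^2$. For $j=1,\dots,D$, put
$$
v_j=(j,j^2),\qquad B_j=B+v_j,\qquad W_j=B_1\cup\dots\cup B_j,\qquad r_j=\abs{W_j},
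$$
and let $m=r_D$. Since $v_j-v_{j-1}=(1,2j-1)$, we have
$$
m\le D^3+\sum_{j=2}^D\bigl(D^2+(2j-1)D\bigr)\le3D^3 .
$$
Both coordinates of $v_j$ increase with~$j$, so $B_i\cap B_k\subseteq B_j$ whenever $i<j<k$. In other words, a point which leaves the moving rectangle never returns to it. Therefore the sets $W_j\setminus B_j$ increase with~$j$.

Given scalars $z=(z_{j,x})$, where $1\le j\le D$ and $x\in B$, we define an $m\times m$ matrix $Z(z)$. Its columns are indexed by~$W_D$, and it has rows of two kinds. For each $x\in B$, there is a row $\rho_x$ with the entry $z_{j,x}$ in column $x+v_j$ for $j=1,\dots,D$, and with zeros elsewhere. For each $y\in W_D\setminus B_D$, there is a row $\varepsilon_y$ with the entry $1$ in column~$y$, and with zeros elsewhere.

By the preceding paragraph, we can order the rows and the columns so that, for every~$j$, the first $r_j$ columns are those indexed by~$W_j$, and the first $r_j$ rows are all the $\rho_x$ together with the $\varepsilon_y$ for $y\in W_j\setminus B_j$.

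{\it Claim}. After a permutation of its rows and a permutation of its columns, $Z(z)[r_j]$ is upper triangular. Its diagonal consists of the numbers $z_{j,x}$ $(x\in B)$, followed by ones.

Listing the columns in $B_j$ first, we bring this matrix to the form
$$
\begin{bmatrix}Y&*\\0&I\end{bmatrix},
$$
where $Y_{x,x'}$ is the entry of $\rho_x$ in column $x'+v_j$, for $x,x'\in B$. Thus $Y_{x,x}=z_{j,x}$. An off-diagonal entry $Y_{x,x'}$ can be non-zero only if $x'=x+v_i-v_j$ for some $i\ne j$. In that case, the linear function $h(p,q)=q-2jp$ satisfies
$$
h(x')-h(x)=i^2-j^2-2j(i-j)=(i-j)^2>0 .
$$
So $Y$ is upper triangular when $B$ is listed in order of non-decreasing~$h$. This proves the {\it Claim}.

Let each $T_j$ be the set of functions from $B$ to $\{0,1\}$, ordered lexicographically with respect to some enumeration of~$B$. Then $\abs T=2^{D^4}$. Let $C$ be the matrix $Z(z)$ with all $z_{j,x}=1$. For $t=(t_1,\dots,t_D)\in T$, let $X_t$ have the entry $t_j(x)$ in row $\rho_x$ and column $x+v_j$, for all $j$ and~$x$, and zeros elsewhere.

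By the {\it Claim}, $\det C[r_j]=\pm1$. If $s<t$ and $j=j(s,t)$, then the {\it Claim} also gives
$$
\det\,(C+X_s-X_t)[r_j]=\pm\prod_{x\in B}\bigl(1+s_j(x)-t_j(x)\bigr).
$$
Since $s_j<t_j$, there is an $x$ with $s_j(x)=0$ and $t_j(x)=1$, and the product vanishes. Lemma~\ref{minors} now yields an unstable sequence of $2^{D^4}-1$ matrices of size $2m\le6D^3$.
\end{proof}

\begin{remark}
The matrices obtained in this proof have integer entries and do not depend on the field. So a single sequence is unstable over $\bbQ$ and modulo every prime.
\end{remark}

Jacob's theorem is usually applied to words in a fixed set of generators, whereas the sequences above use a great many different matrices. The next two lemmas show that this makes no essential difference. In both, $J_k$ denotes the nilpotent Jordan block of size~$k$.

\begin{lemma}\label{few-letters}
Let $A_1,\dots,A_L$ be an unstable sequence in $M_n(\bbF)$, and suppose that every $A_t$ is a product of $\ell$ members of a finite set $\cG\subseteq M_n(\bbF)$. Let $e$ be an integer with $n^e\ge6\ell$. Then there is an unstable sequence of length $3\ell L$ in $M_{(3+2e)n}(\bbF)$ with at most $3\abs{\cG}(e+1)^2$ distinct terms.
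\end{lemma}
\begin{proof}
We treat long and short factors in separate direct summands.

First we define matrices $Y_1,\dots,Y_{3\ell L}$ on $\bbF^n\oplus\bbF^n\oplus\bbF^n$. For $t=1,\dots,L$ in turn, apply the $\ell$ members of $\cG$ which make up $A_t$, one at a time, to the first summand, then to the second, and then to the third. At each step, the other two summands are left fixed. The sequence thus consists of runs of length~$\ell$, each belonging to one summand.

Each of the two ends of a factor cuts at most one run. Hence there is a summand none of whose runs is cut. If the factor has length at least $3\ell$, it contains at least one of the runs of this summand, and so it acts there as some $A_{s,t}$ with $s<t$. Such a factor is not stable.

Next, for a positive integer~$i$, let $n^{\nu(i)}$ be the largest power of $n$ dividing~$i$. Define $H_i$ on a direct sum of $e$ copies of~$\bbF^n$, numbered $0,\dots,e-1$, by letting it act on the $k$th copy as
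$$
0\ \mbox{ if }k<\nu(i),\qquad J_n\ \mbox{ if }k=\nu(i),\qquad I\ \mbox{ if }k>\nu(i).
$$
There are $e+1$ such matrices. Suppose that a non-empty interval $\Delta$ of positive integers contains no multiple of~$n^e$, and let $k<e$ be the maximum of $\nu$ on~$\Delta$. The number $d$ of multiples of $n^k$ in $\Delta$ satisfies $1\le d\le n-1$. The product of the $H_i$ over $\Delta$ acts on the $k$th copy as $J_n^d$, so it is not stable.

If $\Delta$ has fewer than $3\ell$ elements, then every element of $\Delta+3\ell$ exceeds every element of $\Delta$ by a positive amount less than $6\ell\le n^e$. Hence one of these two intervals contains no multiple of~$n^e$. It follows that the sequence
$$
Y_i\oplus H_i\oplus H_{i+3\ell},\qquad i=1,\dots,3\ell L,
$$
is unstable. The bound on the number of its distinct terms is clear.
\end{proof}

\begin{lemma}\label{coding}
Suppose that an unstable sequence of length $L$ in $M_n(\bbF)$ takes its terms from $\{G_1,\dots,G_q\}$, and put $k=2q+3$. Then there is an unstable sequence of length $kL$ in $M_{kn+k+1}(\bbF)$ with only two distinct terms.
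\end{lemma}
\begin{proof}
Let $w_i$ be the word of length~$k$, with places numbered $0,\dots,k-1$, which has the letter $a$ in places $0$, $1$ and $2i+1$, and the letter $b$ elsewhere. Replace each occurrence of $G_i$ in the given sequence by~$w_i$, and call the resulting word~$w$. With the indices of matrix units taken modulo~$k$, substitute
$$
a=(E_{01}+E_{12})\otimes I+\sum_{i=1}^qE_{2i+1,\,2i+2}\otimes G_i,
\qquad
b=\sum_{p=0}^{k-1}E_{p,\,p+1}\otimes I .
$$
Both matrices map the $p$th copy of $\bbF^n$ into the next one, and $a^2=E_{02}\otimes I$.

Consider a factor of $w$ between positions $s$ and~$t$, where $t-s>k$. It contains the first two letters of some~$w_i$. Therefore its matrix is $E_{st}\otimes G$, where $G$ is the product of those terms of the given sequence whose third letter $a$ lies within the factor. These terms are consecutive, so $G$ is either $I$ or a factor of the given sequence. In particular, $G\ne0$.

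If $s\not\equiv t\pmod k$, then $E_{st}\otimes G$ is a non-zero nilpotent matrix. Otherwise $t-s\ge2k$, the factor contains a whole word~$w_i$, and $G$ is not stable. In both cases, $E_{st}\otimes G$ is not stable. To take care of the factors of length at most~$k$, replace $a$ and $b$ by $a\oplus J_{k+1}$ and $b\oplus J_{k+1}$.
\end{proof}

\begin{theorem}\label{two-letters}
There is a constant $c>0$ with the following property. For all sufficiently large~$n$, there are two $n\times n$ matrices with entries in $\{0,1,-1\}$, and a word of length at least $2^{cn^{4/3}}$ in these matrices, which has no stable factor over any field.
\end{theorem}
\begin{proof}
Take the sequence constructed in Theorem~\ref{lower}. Its matrices have size $d=2m$, where $2D^3\le d\le6D^3$. Let $\cG\subseteq M_d(\bbZ)$ consist of $I$, $I-E_{11}$, $I+E_{12}$, $I-E_{12}$, and the permutation matrices of $(1\,2)$ and $(1\,2\,\dots\,d)$.

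Every permutation matrix is a product of $O(d^2)$ members of~$\cG$, as one sees by sorting with at most $d$ passes of adjacent transpositions. By conjugation, the same holds for every $I-E_{pp}$ and for every elementary matrix $I\pm E_{pq}$, $p\ne q$.

By~\eqref{terms}, each term of our sequence has the form
$$
\begin{bmatrix}I&C+X_s\\0&I\end{bmatrix}
\begin{bmatrix}0&I\\I&0\end{bmatrix}
\begin{bmatrix}R_j&0\\0&0\end{bmatrix}
\begin{bmatrix}I&-X_t\\0&I\end{bmatrix}.
$$
The entries of $C+X_s$ and $X_t$ lie in $\{0,1,2\}$, so the two outer matrices are products of $O(d^2)$ elementary matrices. By the {\it Claim} in the proof of Theorem~\ref{lower}, $C[r_j]$ is a unitriangular matrix of zeros and ones, up to permutations of its rows and columns. Hence its inverse is a product of two permutation matrices and $O(d^2)$ elementary matrices. The third matrix above is $C[r_j]^{-1}\oplus I$ multiplied by at most $d$ matrices $I-E_{pp}$. Since $I\in\cG$, we conclude that all the terms are products of exactly $\ell$ members of~$\cG$, for some $\ell=O(d^4)$.

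For large~$D$, Lemma~\ref{few-letters} applies with $e=5$, and gives a sequence with a bounded number of distinct terms. Lemma~\ref{coding} then gives an unstable word of length at least $2^{D^4}$ in two matrices of size at most $\gamma D^3$, where $\gamma$ is an absolute constant. These matrices have entries in $\{0,1,-1\}$, and nothing in their construction depends on the field. Given~$n$, take $D=\lfloor(n/\gamma)^{1/3}\rfloor$ and add a zero direct summand.
\end{proof}

We finish with the consequence for factorization trees. In the sense of~\cite{ANSW}, a \emph{factorization tree} for a sequence of matrices is an ordered tree whose leaves carry the terms of the sequence, in order, and in which every other node carries the product of its children. If a node has more than two children, then all of them are required to be stable. By \cite[Proposition~2]{ANSW}, every sequence in $M_n(\bbQ)$ has such a tree of height at most $n(n+3)$.

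\begin{corollary}\label{trees}
For all sufficiently large~$n$, there is a word in two matrices from $M_n(\bbZ)$ all of whose factorization trees have height at least $cn^{4/3}$. In particular, the height $n(n+3)$ cannot be replaced by $O(n^{\alpha})$ for any $\alpha<4/3$.
\end{corollary}
\begin{proof}
Take the word from Theorem~\ref{two-letters}. Every node of a factorization tree carries a factor of this word, so no node has more than two children. The tree has at least $2^{cn^{4/3}}$ leaves.
\end{proof}

\end{document}
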